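# A Whitney extension theorem for convex functions of class $C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the 2-jets on an arbitrary compact subset of $\mathbb R^n$ that extend to a strictly convex $C^2$ function. The Hessian may degenerate, and the conditions involve at most $n+2$ points at a time. We deduce the solutions of the corresponding problems for 1-jets and for hypersurfaces. On compact convex sets we characterize convex $C^2$ extendability by a three-point inequality. If neither the data are strictly convex nor the set is convex, the finiteness principle fails for every number of points. Finally, we answer a question of Azagra and Mudarra on $C^m$ extension from convex bodies, and reduce their loss of $n+1$ derivatives to the sharp loss of two.

## 1. Introduction

Throughout, $E\subset\mathbb R^n$ is nonempty and compact, and $d(x)=\operatorname{dist}(x,E)$. Whitney's theorem [17] describes the $m$-jets on $E$ that extend to $C^m$ functions on $\mathbb R^n$. The convex Whitney problem asks when the extension can be chosen convex.

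### Previous results

In first order the problem is solved. The classes $C^1$, $C^{1,\omega}$, $C^{1,1}$ and $C^{1,1}_{\rm loc}$ are treated by Azagra, Le Gruyer and Mudarra [2–5], and sharp Lipschitz bounds for $C^1$ are in [16]. Drake [9] proved a finiteness principle for strongly convex $C^{1,1}$ interpolation of values.

For $m\ge2$, Ghomi [10, 11] and Yan [18] proved extension theorems assuming positive curvature or a positive definite Hessian. Degenerate Hessians were treated by Azagra and Mudarra [1] when $E$ is convex. They introduced a necessary condition $(CW^m)$. By Taylor's theorem, it says that one, and hence every, $C^m$ extension $U$ of the jet satisfies
$$D^2U\ge-o(s^{m-2})I\quad\text{on }\{d\le s\},\qquad s\to0. \tag{$CW^m$}$$
They showed that these conditions, taken for all $m$, characterize convex $C^\infty$ extendability. For finite $m\ge n+3$ they obtained a convex $C^{m-n-1}$ extension, and for $m\ge3$ a $C^{m-1}$ extension from finite intersections of ovaloids. They left open whether $(CW^m)$ gives a convex $C^m$ extension when $E$ has nonempty interior.

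For arbitrary sets and $m\ge2$, Azagra [5, §1] writes that nothing is known and that the problem "looks extremely hard". Partitions of unity destroy convexity, and convex envelopes preserve no smoothness beyond $C^{1,1}$. We know of no later result on this case.

### Results

Write $A[v]=v\cdot Av$. A *2-jet* on $E$ is a triple $(f,G,H)$ of continuous maps from $E$ to $\mathbb R$, to $\mathbb R^n$ and to the symmetric matrices. An *extension* is a function $F\in C^2(\mathbb R^n)$ with $(F,\nabla F,D^2F)=(f,G,H)$ on $E$. For $a,b\in E$ put
$$\ell_a(x)=f(a)+G(a)\cdot(x-a),\qquad P_a(x)=\ell_a(x)+\tfrac12H(a)[x-a],$$
$$\Gamma(a,b)=f(b)-\ell_a(b),\qquad R(a,b)=G(b)-G(a)-H(a)(b-a).$$
Strict convexity of the data is the condition

**(S0)** $\Gamma(a,b)>0$ whenever $a\ne b$.

Each of the next three conditions begins with "for every $\varepsilon>0$ there is $\delta>0$ such that, for all $a\in E$".

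**(W)** $|f(b)-P_a(b)|\le\varepsilon|b-a|^2$ and $|R(a,b)|\le\varepsilon|b-a|$ whenever $b\in E$ and $|b-a|\le\delta$.

**(S1)** $P_a(x)\ge\ell_b(x)-\varepsilon|x-a|^2$ whenever $b\in E$ and $|x-a|\le\delta$.

**(S2)** If $b_0,\dots,b_n\in E$, $\lambda_i\in\mathbb R$, $\sum|\lambda_i|=1$, and $\sigma:=\big(\sum|\lambda_i|\Gamma(a,b_i)\big)^{1/2}\le\delta$, then
$$\Big|\sum\lambda_iR(a,b_i)\Big|\le\varepsilon\Big(\sigma+\Big|\sum\lambda_i(b_i-a)\Big|\Big).$$

By Whitney's theorem, an extension exists if and only if (W) holds. Our main result is the following.

**Theorem A.** *A 2-jet on a compact set $E\subset\mathbb R^n$ has a strictly convex $C^2$ extension if and only if it satisfies* (S0), (W), (S1) *and* (S2). *The extension can be chosen $C^\infty$, with positive definite Hessian, on $\mathbb R^n\setminus E$.*

Condition (S1) is a second-order form of the condition in [3]. Condition (S2) is of a new kind. Roughly, it says that $G$ is affine up to $o(s)$ on the set $\{\Gamma(a,\cdot)\le s^2\}$, whose diameter may be much larger than $s$.

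It cannot be omitted. The jet of $(y-x^2)^2+(x^2+y^2)^3$ on $\{y=x^2,\ |x|\le1\}$ satisfies the other three conditions. Yet no extension is convex, since $F(0,t^2)\sim t^4$ and $F(\pm t,t^2)=O(t^6)$.

In Section 7 we deduce a criterion when only $(f,G)$ is prescribed. This solves Azagra's Problem 1.1 in [5] for compact sets and strictly convex $C^2$ functions. We also treat hypersurfaces there.

On convex sets, strictness is not needed.

**Theorem B.** *Let $E$ be compact and convex. A 2-jet on $E$ has a convex $C^2$ extension if and only if it satisfies* (W) *and for every $\varepsilon>0$ there is $\delta>0$ such that*
$$P_{\frac{a+b}2}\Big(\frac{x+y}2\Big)\le\frac{P_a(x)+P_b(y)}2+\varepsilon\big(|x-a|^2+|y-b|^2\big) \tag{M}$$
*whenever $a,b\in E$ and $|x-a|,|y-b|\le\delta$.*

These theorems give a **finiteness principle**. Suppose that (S0) holds or that $E$ is convex. Suppose also that on every $n+2$ points of $E$ the jet is that of some member of a fixed $C^2_{\rm loc}$-compact family of convex functions. Then the whole jet has a convex $C^2$ extension. Without either hypothesis, this fails for any number of points.

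**Theorem C.** *For every $k$ there are a compact set $E\subset\mathbb R^3$, a 2-jet on $E$, and a finite family of convex $C^2$ functions with the following properties. On any $k$ points of $E$ the jet is that of a member of the family, but the jet has no convex $C^2$ extension. Moreover,* (S0) *fails only for pairs of points in one line segment.*

Our last theorem answers the question of [1] negatively for every $m\ge2$ and finds the sharp loss of smoothness.

**Theorem D.** *Let $m\ge2$.*

(a) *If $E$ is compact and convex and $U\in C^{m+2}(\mathbb R^n)$ satisfies $(CW^{m+2})$, then some convex $F\in C^m(\mathbb R^n)$ has the same $m$-jet as $U$ on $E$.*

(b) *There is a polynomial that is convex on a cube in $\mathbb R^3$ and satisfies $(CW^{m+1})$ there, but agrees on the cube with no convex function in $C^m(\mathbb R^3)$.*

(c) *The polynomial $y^2+x^2y$ is convex on the disc $\{x^2+y^2\le y\}$, but agrees there with no convex function in $C^2(\mathbb R^2)$.*

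We do not characterize extendability for non-strict data on nonconvex sets, or for $m\ge3$.

The proof of Theorem A has two parts. We first construct a nonsmooth convex function with the correct *lower* Hessian bound at $E$ (Sections 4–5). We then use envelopes subject to lower Hessian constraints, which unlike ordinary convex envelopes retain second-order information (Section 6).

## 2. Preliminaries

We write $\varrho_r$ for a standard even mollifier supported in $B(0,r)$. For a continuous function $\phi$ and a continuous symmetric matrix field $B$, the inequality $D^2\phi\ge B$ is meant in the sense of distributions. By mollification, on $\mathbb R^n$ it is equivalent to
$$\phi(x+h)+\phi(x-h)-2\phi(x)\ge\int_{-1}^1(1-|t|)\,B(x+th)[h]\,dt\qquad\text{for all }x,h.$$
So it passes to finite-valued suprema of convex functions. A convex function whose Hessian is locally bounded above is $C^{1,1}_{\rm loc}$.

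**Lemma 2.1.** *Let $O\supset E$ be open. Suppose that $w\in C^m(O\setminus E)$ and that $D^iw\to0$ as $d\to0$ for $0\le i\le m$. Then $w$, extended by zero, is $C^m$ on $O$ and has zero $m$-jet on $E$.*

*Proof.* Integrating along the segment to a nearest point of $E$ gives $D^iw=o(d)$ for $i<m$. So each such $D^iw$, extended by zero, has derivative zero on $E$. ∎

**Lemma 2.2.** *Let $U_0\in C^2(\mathbb R^n)$, and let $\phi$ be Lipschitz with $\phi\le U_0+o(d^2)$ as $d\to0$. There is $U\in C^2(\mathbb R^n)$ with the same 2-jet on $E$ as $U_0$, such that $U>\phi$ off $E$ and $U=K|x|^2+K'$ outside a compact set, with $K>0$.*

*Proof.* We may assume that $U_0$ has compact support. Mollifying indicator functions gives smooth $\chi_j:\mathbb R^n\to[0,1]$ that vanish on $\{d\le2^{-j-1}\}$, equal $1$ on $\{d\ge2^{-j}\}$, and satisfy $\|D^i\chi_j\|\le C2^{ij}$ for $i\le2$. Choose positive $c_j\to0$ with $c_j4^{-j}>\phi-U_0$ on $\{2^{-j}\le d\le2^{1-j}\}$. For large $K$, take
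$$U=U_0+\sum_{j\ge1}c_j4^{-j}\chi_j+K(1+|x|^2)\chi_0.$$
The series converges in $C^2$, because the derivatives of the $\chi_j$ live on disjoint shells. ∎

Call an extension $U$ a *majorant* if it has this form at infinity and, for every $a\in E$, the function
$$V_a:=U-\ell_a$$
is positive except at $a$. If a majorant exists, then $H\ge0$. Its Hessian is uniformly continuous and bounded, say by $M\ge1$. By compactness,
$$c(r):=\inf\{V_a(x):a\in E,\ |x-a|\ge r\}>0\qquad(r>0). \tag{2.1}$$
Evaluating $V_a\ge0$ at $x-\nabla V_a(x)/M$ gives
$$|\nabla V_a|^2\le2MV_a. \tag{2.2}$$

## 3. Necessity

Let $F$ be a convex extension. Conditions (W), (S1) and, for convex $E$, (M) follow from Taylor's theorem. If $F$ is strictly convex, then (S0) holds. We now assume (S0) and prove (S2).

Let $\omega$ be a concave modulus of continuity for $D^2F$ on the 1-neighbourhood of $\operatorname{conv}E$. Normalize so that $a=0$ and $\ell_a=0$; then $F\ge0$. The case $\sigma=0$ is trivial. By (S0) and compactness, for every $r>0$ there is $C_r$ such that $|b-a|\le r+C_r\Gamma(a,b)$ on $E\times E$. Hence $\tau:=\sum|\lambda_i||b_i|$ tends to $0$ uniformly as $\sigma\to0$.

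Put $x_\pm=\sum\lambda_i^\pm b_i$. Let $X$ be the random point equal to $b_i$ with probability $\lambda_i^+$, and to $0$ otherwise. For $|v|\le1$, expand both sides of Jensen's inequality $F(x_++v)\le\mathbb E F(X+v)$ in $v$. The terms $\frac12H(0)[v]$ cancel. Since $F(x_+)\ge0$ and $\mathbb EF(X)\le\sigma^2$, we get
$$\Big(\nabla F(x_+)-\sum\lambda_i^+G(b_i)\Big)\cdot v\le\sigma^2+\omega(\tau+|v|)|v|^2.$$
Taking $|v|=\sigma/\varepsilon$ shows that the vector in parentheses has norm at most $2\varepsilon\sigma$ when $\sigma$ is small. The same holds for $x_-$. Finally,
$$|\nabla F(x_+)-\nabla F(x_-)-H(0)(x_+-x_-)|\le\omega(\tau)|x_+-x_-|.$$
These three estimates give (S2).

Each of the arguments in this section uses only a modulus of continuity for $D^2F$ and the agreement of $F$ with the jet at no more than $n+2$ points. The finiteness principle therefore follows from Theorems A and B.

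## 4. Chains of convex sets

Condition (S2) will give a linear approximation to $G$ at each dyadic scale. Adding the changes from one scale to the next would lose a factor equal to the number of scales. The two lemmas of this section remove that loss.

**Lemma 4.1.** *Let $K_0\supset\dots\supset K_J$ be origin-symmetric compact convex sets in an $n$-dimensional space. There are origin-symmetric compact convex sets $Z_0,\dots,Z_J$ such that*
$$K_j\subset Z_j+\dots+Z_J\subset C_nK_j\qquad(0\le j\le J),$$
*where $C_n$ depends only on $n$.*

*Proof.* We use induction on $n$, with $C_0=1$. If $K_j=\{0\}$, put $Z_j=\{0\}$ and discard this index. Divide the other indices into consecutive blocks: the block starting at $i$ consists of all $j\ge i$ with $2K_j\not\subset K_i$.

Consider a block $\{i,\dots,l\}$. Choose $p\in K_l$ with $2p\notin K_i$. By separation, there is a linear functional $\xi$ with $\xi(p)=1$ and $|\xi|\le2$ on $K_i$. Writing $q=\xi(q)p+(q-\xi(q)p)$, we obtain
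$$K_j\subset[-2p,2p]+3(K_j\cap\ker\xi)\qquad(i\le j\le l).$$
Apply the induction hypothesis to the chain $3(K_j\cap\ker\xi)$, and add the segment $[-2p,2p]$ to the last of the resulting sets. This gives
$$K_j\subset Z_j+\dots+Z_l\subset C'K_j,\qquad C'=2+3C_{n-1}.$$

The first set of each block lies in half the first set of the preceding block. So the blocks after the one containing $j$ contribute at most $C'(1+\frac12+\frac14+\cdots)K_j$. Take $C_n=3C'$. ∎

In the next lemma and in Section 5, $s_j=2^{-j}$.

**Lemma 4.2.** *Let $(A_j)_{j\ge0}$ be a bounded sequence of $n\times n$ matrices, and put $\|x\|_j=\sup_{i\ge j}s_i|(A_i-A_{i+1})x|$. There are matrices $A_j'$ such that, for all $j$ and $x$,*
$$s_j|(A_j'-A_j)x|+\sum_{i\ge j}s_i|(A_i'-A_{i+1}')x|\le C(n)\|x\|_j.$$

*Proof.* It suffices to treat one row $w_j$ of $A_j$. Let $K_j$ be the closed convex hull of $\{\pm s_i(w_i-w_{i+1}):i\ge j\}$. Its support function is at most $\|\cdot\|_j$. Fix $J$, apply Lemma 4.1, and write
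$$s_j(w_j-w_{j+1})=\sum_{i=j}^Jz_{ij},\qquad z_{ij}\in Z_i\quad(j\le J).$$
For $k\le J+1$ define
$$w_k'=w_k+\sum_{j<k}s_j^{-1}\sum_{i=k}^Jz_{ij}.$$
Since $\sum_{j<k}s_k/s_j\le1$, for $k\le J$ we have
$$s_k(w_k'-w_k)\in C_nK_k,\qquad s_k(w_k'-w_{k+1}')=\sum_{j\le k}\frac{s_k}{s_j}z_{kj}\in2Z_k.$$
Support functions add under Minkowski sums. Hence
$$s_j|(w_j'-w_j)\cdot x|+\sum_{k=j}^Js_k|(w_k'-w_{k+1}')\cdot x|\le3C_n\|x\|_j.$$
Each $w_k'$ is bounded independently of $J$. Let $J\to\infty$ along a diagonal subsequence. ∎

## 5. A convex lower barrier

**Proposition 5.1.** *Assume* (S0), (W), (S1) *and* (S2). *There are a majorant $U$ and a convex function $L$ such that:*

1. *$\ell_a\le L\le U$ for all $a\in E$;*
2. *for every $b\in E$ and $\eta>0$, we have $D^2L\ge H(b)-\eta I$ near $b$.*

*Proof.* Let $U_0$ be a Whitney extension. Applying (S1) at a nearest point of $E$ gives $\max_b\ell_b\le U_0+o(d^2)$. Lemma 2.2 and (S0) then provide a majorant $U$, which we will enlarge at the end. Put
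$$T_a(x)=V_a(x)+d(x)^2.$$
Below, $o(1)$ refers to $j\to\infty$ and is uniform in all other variables.

**Step 1: linear approximations on $E$.** Let $w_j(a,b)=s_j+\Gamma(a,b)/s_j$. There are $\varepsilon_j\to0$ such that, for all $a,b_0,\dots,b_n\in E$ and all real $\lambda_i$,
$$\Big|\sum\lambda_iR(a,b_i)\Big|\le\varepsilon_j\Big(\Big|\sum\lambda_i(b_i-a)\Big|+\sum|\lambda_i|w_j(a,b_i)\Big). \tag{5.1}$$
Indeed, normalize $\sum|\lambda_i|=1$, so that the last sum is $s_j+\sigma^2/s_j\ge\sigma$. Given $\varepsilon$, take $\delta$ from (S2). If $\sigma\le\delta$, use (S2). If $\sigma>\delta$, the left side is at most $\max|R|$, which is at most $\varepsilon\delta^2/s_j$ for large $j$.

Fix $a$, $j$ and a component $R_l$ of $R$. For $b\in E$ consider the compact convex set
$$\{p\in\mathbb R^n:\ |p|\le\varepsilon_j,\ \ |R_l(a,b)-p\cdot(b-a)|\le\varepsilon_jw_j(a,b)\}.$$
Any $n+1$ of these sets meet. Indeed, the right side of (5.1) is the support function of
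$$\big\{(p\cdot(b_i-a)+t_i)_{i=0}^n:\ |p|\le\varepsilon_j,\ |t_i|\le\varepsilon_jw_j(a,b_i)\big\},$$
so this set contains $(R_l(a,b_i))_i$. By Helly's theorem, all the sets have a common point. Adding these points to the rows of $H(a)$, we obtain matrices $A_{a,j}$ with
$$\|A_{a,j}-H(a)\|=o(1), \tag{5.2}$$
$$s_j|G(b)-G(a)-A_{a,j}(b-a)|\le o(1)\big(s_j^2+\Gamma(a,b)\big)\qquad(b\in E). \tag{5.3}$$

**Step 2: passage to $\mathbb R^n$.** We claim that
$$s_j|\nabla V_a(x)-A_{a,j}(x-a)|\le o(1)\big(s_j^2+T_a(x)\big)\qquad(x\in\mathbb R^n). \tag{5.4}$$
Let $b\in E$ be nearest to $x$. By (2.2), $\Gamma(a,b)=V_a(b)\le2MT_a(x)$. In view of (5.3), it remains to estimate
$$s_j\,d(x)\sup_{[b,x]}\|D^2U-A_{a,j}\|.$$
If $T_a(x)\le s_j$, then $x$ and $b$ are within $o(1)$ of $a$ by (2.1). The supremum is then $o(1)$, and $s_jd\le s_j^2+T_a$. If $T_a(x)>s_j$, the expression is at most $Cs_j\sqrt{T_a}\le C\sqrt{s_j}\,T_a$. This proves (5.4).

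Now apply Lemma 4.2 to $(A_{a,j})_j$ for each $a$. By (5.2) and (5.4),
$$\|y\|_j\le o(1)s_j|y|,\qquad \|x-a\|_j\le o(1)\big(s_j^2+T_a(x)\big).$$
Rename the new matrices $A_{a,j}$. They still satisfy (5.2) and (5.4). In addition,
$$p_{a,j}(x):=\sum_{i\ge j}s_i|(A_{a,i}-A_{a,i+1})(x-a)|\le o(1)\big(s_j^2+T_a(x)\big). \tag{5.5}$$

**Step 3: convex functions almost below $U$.** For $|v|\le s_j$, define the convex function
$$\Lambda_{a,j,v}(x)=v\cdot A_{a,j}(x-a)-\tfrac12H(a)[v]+p_{a,j}(x).$$
We claim that there are $j_0$ and $\gamma_j\to0$ such that
$$\Lambda_{a,j,v}\le V_a+\gamma_j(s_j^2+d^2)\qquad(j\ge j_0). \tag{5.6}$$
By (5.4) and (5.5),
$$\Lambda_{a,j,v}\le v\cdot\nabla V_a-\tfrac12H(a)[v]+o(1)(s_j^2+V_a+d^2).$$
If $V_a(x)\ge8Ms_j^2$, then $v\cdot\nabla V_a(x)\le V_a(x)/2$ by (2.2), and (5.6) follows since $H\ge0$. Otherwise $|x-a|=o(1)$, so
$$0\le V_a(x-v)=V_a(x)-v\cdot\nabla V_a(x)+\tfrac12H(a)[v]+o(1)s_j^2,$$
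and (5.6) follows again.

Enlarging the $\gamma_j$, we may assume that $0<\gamma_j\le\gamma_{j-1}\le2\gamma_j$ for $j>j_0$.

**Step 4: the barrier.** Put
$$c_j(v)=\gamma_j\Big(2s_j^2+\frac{32|v|^4}{s_j^2}\Big),\qquad L_{a,j,v}=\ell_a+\Lambda_{a,j,v}-c_j(v),$$
$$L=\sup\{L_{a,j,v}:\ a\in E,\ j\ge j_0,\ |v|\le s_j\}.$$
The functions $L_{a,j,v}$ are convex and uniformly Lipschitz, and
$$L_{a,j,v}\le U+\gamma_j(d^2-s_j^2),\qquad L_{a,j,v}(x)\le\ell_a(x)+Cs_j|x-a|. \tag{5.7}$$
By the first inequality, only indices with $s_j<d$ can give a value above $U$. Hence $L\le U+o(d^2)$ as $d\to0$, and $L\le f$ on $E$. Taking $v=0$ and $j\to\infty$ gives $L\ge\ell_a$.

**Step 5: the lower Hessian bound.** Fix $b\in E$ and $\eta>0$, and let $r>0$ be small. Let $L'$ be the maximum of the $L_{a,j,v}$ over $a$ in a finite subset of $E$ containing $b$, over $j_0\le j\le J$, and over $|v|\le s_j$. Take $J$ so large that $c_J(0)\le r^2$. Then $L'\ge\ell_b-r^2\ge U-Cr^2$ on $B(b,r)$. Since $L$ is the supremum of such functions, it suffices to prove the bound for $L'$ on $B(b,r)$, with $r$ independent of $L'$.

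Let $x\in B(b,r)$, and let $(a,j,v)$ attain $L'(x)$. By (5.7),
$$\gamma_js_j^2\le Cr^2,\qquad V_a(x)\le Cr^2+Cs_j.$$
Thus $j\to\infty$ and $a\to b$ as $r\to0$, uniformly in $x$ and $L'$. In particular, we may assume that $j>j_0$.

We claim that $|v|<s_j$. The definition of $p_{a,j}$ gives $\Lambda_{a,j-1,v}\ge\Lambda_{a,j,v}$. If $|v|=s_j$, then
$$c_{j-1}(v)=16\gamma_{j-1}s_j^2\le32\gamma_js_j^2<34\gamma_js_j^2=c_j(v),$$
so $(a,j-1,v)$ would give a larger value. This proves the claim.

For small $h$ we may therefore use the indices $(a,j,v\pm h)$ at the points $x\pm h$. Since $p_{a,j}$ is convex and $\|D^2c_j\|\le384\gamma_j$ on $\{|v|\le s_j\}$,
$$L'(x+h)+L'(x-h)-2L'(x)\ge2A_{a,j}[h]-H(a)[h]-384\gamma_j|h|^2.$$
If $r$ is small, (5.2) shows that the right side is at least $(H(b)-\eta I)[h]$. A continuous function whose second differences at each point are nonnegative for all sufficiently small increments is convex, by the maximum principle on lines. Hence $D^2L'\ge H(b)-\eta I$ on $B(b,r)$.

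Finally, apply Lemma 2.2 with $\phi=L$ to replace $U$ by a majorant lying above $L$. ∎

## 6. Proof of Theorem A

Let $L$ and $U$ be as in Proposition 5.1. The symbols $V_a$, $M$ and $c(r)$ now refer to this $U$. Put $\eta_k=2^{-k}$ for $k\ge1$.

### Step 1: constrained envelopes

For each $k$, cover $E$ by finitely many balls, centred at points $b_i\in E$, on which
$$D^2L\ge H(b_i)-\eta_kI,\qquad\|D^2U-H(b_i)\|\le\eta_k.$$
Take smooth $\chi_i\ge0$ compactly supported in these balls, with $\sum\chi_i\le1$ everywhere and equality near $E$. Set
$$B_k=\sum_i\chi_i\,(H(b_i)-\eta_kI)-\eta_kI.$$
Then $B_k$ is smooth and constant outside a compact set. Moreover,
$$D^2L\ge B_k+\eta_kI\ \text{ on }\mathbb R^n,\qquad B_k\ge D^2U-3\eta_kI\ \text{ near }E. \tag{6.1}$$
Define
$$F_k=\sup\{\phi:\ \phi\text{ convex},\ \phi\le U,\ D^2\phi\ge B_i\text{ for }1\le i\le k\}.$$
The function $F_k$ itself satisfies these constraints, and $L\le F_{k+1}\le F_k\le U$.

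**Claim.** *The function $F_k$ is $C^{1,1}_{\rm loc}$, has 1-jet $(f,G)$ on $E$, and satisfies*
$$\|D^2F_k-D^2U\|\le3\eta_k\quad\text{a.e. in a neighbourhood of }E. \tag{6.2}$$

We adapt the usual translation argument for the regularity of envelopes (compare [3, 14]). Fix $a\in E$, put $Q=H(a)+\eta_kI$, and choose $r$ so that $D^2U\le Q$ on $B(a,2r)$. For $|h|\le r$, let
$$\phi_h=\tfrac12\big(F_k(\cdot+h)+F_k(\cdot-h)\big)-\tfrac12Q[h].$$
Then $\phi_h\le U$ on $B(a,r)$, and $\phi_h\le U+M|h|^2$ everywhere. By (2.1),
$$\phi_h\le U+\alpha V_a,\qquad\alpha:=M|h|^2/c(r).$$
There is a constant $K$, independent of $h$, such that $\|B_i\|\le K$ and $D^2\phi_h\ge B_i-K|h|^2I$ for $i\le k$. Put $\tau=K(|h|^2+\alpha)/\eta_k$, and take $h$ so small that $\alpha+\tau\le\frac12$. The convex function
$$\phi=(1-\alpha-\tau)\phi_h+\alpha\ell_a+\tau L$$
satisfies $\phi\le U$. By (6.1), it also satisfies
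$$D^2\phi\ge B_i-\alpha B_i-K|h|^2I+\tau\eta_kI\ge B_i\qquad(i\le k).$$
Therefore $\phi\le F_k$. Since $F_k-L\le F_k-\ell_a\le V_a$, this gives $\phi_h-F_k\le2(\alpha+\tau)V_a$. Dividing by $|h|^2$ and letting $h\to0$, we obtain
$$D^2F_k\le Q+C_{a,k}V_aI\quad\text{on }\mathbb R^n.$$
So $F_k$ is $C^{1,1}_{\rm loc}$. As $V_a(a)=0$, we also get the upper bound in (6.2) near $a$. The lower bound follows from (6.1), and the 1-jet is determined by $\ell_a\le F_k\le U$. This proves the claim.

### Step 2: a strictly larger convex function

We construct a convex $g\in C^{1,1}_{\rm loc}$ with two properties:

- $g-F_1$ vanishes on $E$, is positive elsewhere, and tends to infinity at infinity;
- $g$ is locally strongly convex off $E$, meaning that $D^2g$ is locally bounded below there by a positive multiple of $I$.

Let $x\notin E$, and let $\ell$ be the tangent affine function of $F_1$ at $x$. If $\ell(a)=f(a)$ for some $a\in E$, then $\ell=\ell_a$. By (S0), we can thus choose $a\in E$ with $\ell<f$ on $E\setminus\{a\}$. For small $t>0$, the quadratic
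$$q=\ell+t\big(|\cdot-a|^2-\tfrac12|x-a|^2\big)$$
satisfies $q<f$ on $E$ and $q(x)>F_1(x)$.

Let $\theta$ be smooth and convex, with $\theta=0$ on $(-\infty,0]$ and $0<\theta'\le1$ on $(0,\infty)$. Put $g_x=F_1+\theta(q-F_1)$. Then
$$D^2g_x\ge2t\,\theta'(q-F_1)I.$$
So $g_x$ is convex, is at least $F_1$, and equals $F_1$ near $E$. Near $x$ it is strongly convex and strictly larger than $F_1$.

Countably many such neighbourhoods cover $\mathbb R^n\setminus E$. Take a convex combination of the corresponding $g_x$, with positive weights decreasing fast enough for convergence in $C^{1,1}_{\rm loc}$. Adding $(|x|^2-K)_+^2$ with $K$ large gives $g$.

### Step 3: gluing

Set $u_k=(1-\eta_k)F_k+\eta_kg$ and $w_k=u_k-u_{k+1}$. Then
$$w_k=(1-\eta_k)(F_k-F_{k+1})+\eta_{k+1}(g-F_{k+1})\ge\eta_{k+1}(g-F_1).$$
Thus $w_k$ vanishes exactly on $E$, and the sets $\{w_k\le t\}$ are compact neighbourhoods shrinking to $E$ as $t\downarrow0$.

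With $C$ independent of $k$, the following estimates hold a.e. in some neighbourhood of $E$ depending on $k$:
$$|\nabla u_i-\nabla U|+\|D^2u_i-D^2U\|\le C\eta_k\quad(i=k,k+1),\qquad|\nabla w_k|^2\le4C\eta_kw_k. \tag{6.3}$$
The first follows from the Claim. For the second, argue as for (2.2). We have $w_k\ge0$ and $\|D^2w_k\|\le2C\eta_k$ near $E$, and the required step $\nabla w_k/(2C\eta_k)$ tends to zero at $E$.

Choose $t_k\in(0,\eta_k)$ successively, so small that the sets $W_k=\{w_k\le2t_k\}$ lie in these neighbourhoods and satisfy
$$W_k\subset\{d\le\eta_k\},\qquad W_{k+1}\subset\{w_k<t_k\}.$$
Let $\mu$ be smooth and concave, with $\mu(t)=t$ for $t\le1$ and $\mu$ constant for $t\ge2$. Define
$$u=u_1-\sum_{k\ge1}t_k\,\mu(w_k/t_k).$$
The series converges uniformly, and $u=f$ on $E$. Outside $W_1$, the function $u-u_1$ is constant.

Near a point of $W_k\setminus W_{k+1}$, the terms before the $k$th telescope and the later terms are constant. So $u=u_k-t_k\mu(w_k/t_k)+\text{const}$ there. Consequently $\nabla u$ is a convex combination of $\nabla u_k$ and $\nabla u_{k+1}$, and
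$$D^2u=(1-\mu')D^2u_k+\mu'D^2u_{k+1}-t_k^{-1}\mu''\,\nabla w_k\otimes\nabla w_k.$$
The last term, with its sign, is positive semidefinite. By (6.3), its norm is $O(\eta_k)$. Hence $u$ is $C^{1,1}_{\rm loc}$ and locally strongly convex on $\Omega=\mathbb R^n\setminus E$, and
$$|\nabla u-\nabla U|+\|D^2u-D^2U\|\le C'\eta_k\quad\text{a.e. on }W_k\setminus E. \tag{6.4}$$

### Step 4: smoothing off $E$

Let $(\zeta_i)$ be a locally finite smooth partition of unity on $\Omega$ with compact supports. Choose $r_i<\frac12\operatorname{dist}(\operatorname{supp}\zeta_i,E)$. Put
$$F=\sum_i\zeta_i\,(u*\varrho_{r_i})\ \text{ on }\Omega,\qquad F=f\ \text{ on }E.$$
Since $\sum\zeta_i=1$, the three quantities
$$F-u,\qquad\nabla F-\nabla u,\qquad D^2F-\sum_i\zeta_i\,(D^2u)*\varrho_{r_i}$$
involve only the functions $u*\varrho_{r_i}-u$ and their first derivatives. By taking the $r_i$ small, we can make all three smaller than any prescribed positive continuous function on $\Omega$.

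At $x$, the last sum is an average of $D^2u$ over $B(x,d(x)/2)$. We can therefore arrange that $D^2F>0$ on $\Omega$. By (6.4), we can also arrange that $F-U$ and its first two derivatives tend to zero as $d\to0$.

By Lemma 2.1, $F$ is a $C^2$ extension. Since $H\ge0$, it is convex. A segment on which $F$ is affine would have to lie in $E$, which (S0) forbids. Theorem A is proved. ∎

## 7. First-order data and hypersurfaces

Suppose that only continuous $f$ and $G$ satisfying (S0) are given. Conditions (W), (S1) and (S2) involve $H$ only through its value at the base point $a$. Call a symmetric matrix $Q$ *$(\varepsilon,\delta)$-admissible at $a$* if their inequalities hold at $a$, for this $\varepsilon$ and $\delta$, with $Q$ in place of $H(a)$.

Let $\mathcal H_0(a)$ consist of those $Q$ such that, for every $\varepsilon>0$, there is $\delta>0$ for which $Q$ is $(\varepsilon,\delta)$-admissible at every point of $E\cap B(a,\delta)$. Define the Glaeser refinements
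$$\mathcal H_{k+1}(a)=\{Q\in\mathcal H_k(a):\ \operatorname{dist}(Q,\mathcal H_k(a'))\to0\text{ as }E\ni a'\to a\},$$
where the distance to the empty set is infinite.

**Corollary 7.1.** *A continuous 1-jet $(f,G)$ on a compact set $E$ extends to a strictly convex $C^2$ function if and only if* (S0) *holds and $\mathcal H_{n^2+n+2}(a)\ne\emptyset$ for all $a\in E$.*

*Proof.* Admissibility is a convex condition on $Q$, and changing $Q$ by $\eta$ in norm increases $\varepsilon$ by at most $\eta$. So all the sets $\mathcal H_k(a)$ are closed and convex. By the same remark and compactness, the fields $H$ allowed by Theorem A are exactly the continuous selections of $\mathcal H_0$. These are also the continuous selections of each $\mathcal H_k$, which proves necessity.

For sufficiency we use Glaeser's stabilization argument [12, 7]; for convex-valued maps compare [8]. Let $D=n(n+1)/2$ and $\dim\emptyset=-1$. We show by induction on $k\le D+1$ that if $\dim\mathcal H_{2k}(a)>D-k$, then $\mathcal H_l(a)$ is constant for $l\ge2k$. For $k=0$ this is vacuous.

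For the inductive step, we may assume that $\dim\mathcal H_{2k+2}(a)=r:=D-k$. A relative interior point $Q$ of this set lies in the relative interior of an $r$-simplex contained in it. For $a'$ near $a$, the set $\mathcal H_{2k+1}(a')$ contains a nearby $r$-simplex. Hence there is an open ball $O$ about $Q$ with
$$\mathcal H_{2k}(a')\cap O=\mathcal H_{2k+1}(a')\cap O\qquad\text{for all $a'$ near $a$}.$$
Indeed, if $\dim\mathcal H_{2k}(a')=r$, the left side lies in that nearby simplex. If the dimension is larger, the induction hypothesis applies. Refinement is local in both $a$ and $Q$, so $Q$ survives all further refinements. Taking closures completes the induction.

Thus $\mathcal H_{2D+2}$ equals its own refinement, so it is lower semicontinuous. By Michael's theorem [15], a lower semicontinuous map from $E$ to the nonempty closed convex subsets of a Euclidean space has a continuous selection. ∎

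Next suppose that $E$ has at least two points, and place the origin at the midpoint of two distinct ones. At each $a\in E$, prescribe a unit vector $\nu(a)$ and a quadratic form $\mathrm{II}_a$ on $\nu(a)^\perp$.

**Corollary 7.2.** *These data are the outer normals and second fundamental forms of a strictly convex body whose boundary is $C^2$ and contains $E$ if and only if $\nu(a)\cdot a>0$ on $E$ and, with $\xi=\nu(a)/(\nu(a)\cdot a)$, the formulas*
$$f(a)=1,\qquad G(a)=4\xi,\qquad H(a)[v]=12(\xi\cdot v)^2+4|\xi|\,\mathrm{II}_a[v-(\xi\cdot v)a]$$
*define a 2-jet satisfying the conditions of Theorem A.*

*Proof.* Such a body contains the origin in its interior. The fourth power of its gauge is strictly convex and $C^2$, and has the stated jet. Conversely, take $F$ from Theorem A, and make it coercive by adding $(|x|^2-K)_+^3$ with $K$ large. Then $\{F\le1\}$ is the required body. ∎

## 8. Convex sets: Theorems B and D

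In this section $E$ is convex, so $d$ is convex. We use smooth maxima, as in [6]. Fix a smooth convex $\theta$ with $\theta(t)=t_+$ for $|t|\ge1$, and put
$$\mathcal M_e(u,v)=v+e\,\theta\big((u-v)/e\big).$$
This operation preserves convexity and equals $\max(u,v)$ where $|u-v|\ge e$.

The functions $\beta_s=(d/s-2)_+*\varrho_s$ are smooth and convex, and vanish on $\{d\le s\}$. They satisfy
$$(d/s-2)_+\le\beta_s\le d/s,\qquad\|D^i\beta_s\|\le C_is^{-i}\quad(i\ge1).$$

**Lemma 8.1** (compare [1]). *A convex $C^m$ function $F$ on $\{d<8s\}$ agrees near $E$ with a convex function in $C^m(\mathbb R^n)$.*

*Proof.* Take $v=K(2\beta_s-1)$ with $K>1+\sup_{d\le4s}|F|$. Then $\mathcal M_1(F,v)$ equals $F$ on $\{d\le s\}$ and $v$ on $\{3s\le d\le4s\}$. Continue it by $v$. ∎

**Proposition 8.2.** *Let $U\in C^m(\mathbb R^n)$ with $m\ge2$. Suppose that for each small $s$ there is a convex $C^m$ function $u_s$ on $\{d<s\}$ such that*
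$$\sup\|D^i(u_s-U)\|=o(s^{m-i})\qquad(0\le i\le m).$$
*Then some convex $F\in C^m(\mathbb R^n)$ has the same $m$-jet as $U$ on $E$.*

*Proof.* Letting $s\to0$ shows that $D^2U\ge0$ on $E$. In this proof put $s_j=8^{-j}$, for large $j$. Choose positive $\gamma_j\downarrow0$ such that, with $e_j=\gamma_js_j^m$,
$$\|D^i(u_{64s_j}-U)\|\le e_js_j^{-i}\qquad(0\le i\le m).$$
Note that $e_{j+1}\le e_j/64$. Define the convex functions
$$v_j=u_{64s_j}+e_j(12\beta_{s_j}-4).$$
On $\{d\le s_j\}$ we have $v_j-v_{j+1}\le-2e_j+4e_{j+1}\le-e_j$. Where $t=d/s_j\in[3,8)$, we have
$$v_j-v_{j+1}\ge e_j\big(-6+12(t-2-t/8)\big)\ge e_j.$$

Set $F=\mathcal M_{e_j}(v_j,v_{j+1})$ on the shell $O_j=\{3s_{j+1}<d<8s_j\}$. Only consecutive shells meet, and on $O_{j-1}\cap O_j$ both definitions give $v_j$. So $F$ is well defined and has nonnegative Hessian on the union of the shells.

On $O_j$ we have $\|D^i(v_l-U)\|\le Ce_js_j^{-i}$ for $l=j,j+1$. The chain rule gives
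$$\|D^i(F-U)\|\le C\gamma_js_j^{m-i}\quad\text{on }O_j\qquad(0\le i\le m).$$
Put $F=U$ on $E$. By Lemma 2.1, $F$ is $C^m$ near $E$, with the required jet and nonnegative Hessian. Apply Lemma 8.1. ∎

**Proof of Theorem B.** Necessity was noted in Section 3. For sufficiency, let $U$ be a compactly supported Whitney extension. By (M) and Taylor's theorem,
$$U\Big(\frac{x+y}2\Big)\le\frac{U(x)+U(y)}2+\kappa\qquad\text{for }x,y\in\{d\le s\},$$
where $\kappa=t^4s^2$ and $0<t=t(s)\to0$.

We use the Hyers–Ulam argument [13]. On a segment, let $\mu$ be the maximum of $U$ minus its affine interpolant. A point of maximum is the midpoint of an endpoint and another point of the segment. Hence $\mu\le\mu/2+\kappa$, that is, $\mu\le2\kappa$. By induction, Jensen's inequality for $n+1$ points holds with error $2n\kappa$. By Carathéodory's theorem, the convex envelope $g$ of $U$ on $\{d\le s\}$ satisfies $U-2n\kappa\le g\le U$.

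On $\{d<s/2\}$ the function $g*\varrho_{ts}$ is convex, and
$$\|D^i((g-U)*\varrho_{ts})\|\le Ct^{4-i}s^{2-i}\qquad(i\le2).$$
Also, $D^i(U*\varrho_{ts}-U)$ is $O((ts)^{2-i})$ for $i=0,1$, and is $o(1)$ for $i=2$. Proposition 8.2 applies. ∎

**Proof of Theorem D.** (a) We have $D^2U\ge-\kappa(s)I$ on $\{d\le s\}$, with $0\le\kappa(s)=o(s^m)$. Apply Proposition 8.2 with $u_s=U+\kappa(s)|x|^2$.

(b) Write $u=(y,z)$, and put
$$p(u)=2(y+z)^m-y^m,\qquad U(x,u)=|u|^2+x^2p(u),\qquad E=[0,r]^3.$$
If $r$ is small, then near $E$
$$D^2U[(\xi,w)]\ge2p\,\xi^2+4x\xi\,\nabla p\cdot w+|w|^2\ge(2p-4x^2|\nabla p|^2)\xi^2\ge(2p-|u|^m)\xi^2.$$
The function $2p-|u|^m$ is homogeneous of degree $m$ and positive on $[0,\infty)^2\setminus\{0\}$. It is therefore at least $-C\operatorname{dist}(u,[0,\infty)^2)^m$. So $D^2U\ge-Cd^mI$ near $E$. This gives convexity on $E$ and $(CW^{m+1})$.

Any $F\in C^m$ equal to $U$ on $E$ has the same $m$-jet there. Hence, uniformly for $x\in[0,r]$,
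$$F(x,t,-t)=2t^2-x^2t^m+o(t^m).$$
For small $t>0$ this is not convex in $x$.

(c) The Hessian has diagonal entries $2y$ and $2$, and determinant $4(y-x^2)$. So it is nonnegative on the disc. The points $(0,-t^2)$ and $(\pm t,-t^2)$ are within $O(t^2)$ of the disc. Any $C^2$ extension therefore satisfies $F(0,-t^2)=t^4+o(t^4)$ and $F(\pm t,-t^2)=o(t^4)$, so it is not convex. ∎

## 9. Proof of Theorem C

**A linear relation involving many points.** Let $N=\max(k,2)$ and
$$X=\{0,\tfrac12,\tfrac32,\dots,N-\tfrac12,N\}.$$
This set has $N+2$ points. For a function $b$ on $[0,N]$, put $\Delta_ib=b(i)-2b(i+\frac12)+b(i+1)$. The sum
$$T(b)=\sum_{i=0}^{N-1}(-1)^i\Delta_ib$$
depends only on $b|_X$. Define $b^*:X\to\mathbb R$ by $b^*(0)=1$ and $b^*=0$ elsewhere. Then $T(b^*)=1$.

For each $\nu\in X$ there is a continuous piecewise affine $b_\nu:\mathbb R\to\mathbb R$, with breaks only at $1,\dots,N-1$, that equals $b^*$ on $X\setminus\{\nu\}$. To construct it, solve the equations $\Delta_ib_\nu=0$ successively, from the ends towards $\nu$. Let $h(x)=c\sum_{i=1}^{N-1}|x-i|$, with $c$ so large that all the functions $h\pm b_\nu$ are convex.

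**Functions convex in one variable.** Use coordinates $(x,w)\in\mathbb R\times\mathbb R^2$, with $w=(q,p)$, and let $S=[0,N]\times\{0\}$. For a Lipschitz function $g$ on $\mathbb R$, put $\tilde g(x,w)=(g*\varrho_{|w|})(x)$ and $\tilde g(x,0)=g(x)$. This function is continuous. For $w\ne0$ it satisfies $|D\tilde g|\le C$ and $\|D^2\tilde g\|\le C/|w|$. Consequently
$$\Psi_\nu=\tilde h\,(q^2+p^4)+\tilde b_\nu\,qp^2+x^2p^4$$
is $C^2$. On $S$, the only entry of its 2-jet that can be nonzero is $\partial_q^2\Psi_\nu=2h(x)$. Since $|qp^2|\le q^2+p^4$, we have $\partial_x^2\Psi_\nu\ge2p^4$.

For $\mu\in X$ and large $j$, let $p_j=2^{-j}$ and $z_{\mu,j}=(\mu,0,p_j)$. Near these points $\tilde h=h$ and $\tilde b_\nu=b_\nu$ are affine. For $\nu\ne\mu$, the 2-jet of $\Psi_\nu$ at $z_{\mu,j}$ thus depends on $\nu$ only through the term
$$b_\nu'(\mu)\,p_j^2\,(x-\mu)q. \tag{9.1}$$

We remove these terms with logarithmic cutoffs. Let $\chi$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Multiply (9.1) by
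$$\chi\Big(p_j^3\log\frac{4|(x,w)-z_{\mu,j}|}{p_j}\Big).$$
The products have disjoint supports and $C^2$ norms $O(p_j^2)$. Their second $x$-derivatives are $O(p_j^5)$. Subtract them from $\Psi_\nu$ for all $\mu\ne\nu$ and all large $j$, and keep the name $\Psi_\nu$.

The resulting functions are $C^2$ and convex in $x$. Their 2-jets on $S$ and their 1-jets at the points $z_{\mu,j}$ are unchanged. Their 2-jets at $z_{\mu,j}$ are now the same for all $\nu\ne\mu$.

**The jet.** Let $\Phi_\nu=K|w|^2-\Psi_\nu$, with $K$ so large that $D_w^2\Phi_\nu>0$ on $[-1,N+1]\times\{|w|\le1\}$ for all $\nu$. The partial Legendre transform
$$F_\nu(x,y)=\max_{|w|\le1}\big(w\cdot y-\Phi_\nu(x,w)\big),\qquad y\in\mathbb R^2,$$
is convex, being a maximum of convex functions.

The map $(x,w)\mapsto(x,\nabla_w\Phi_\nu)$ is a $C^1$ diffeomorphism between neighbourhoods of $S$ that fixes $S$ pointwise. At corresponding points, $\nabla F_\nu=(-\partial_x\Phi_\nu,w)$. So $F_\nu$ is $C^2$ near $S$, and the 2-jets of $F_\nu$ and $\Phi_\nu$ at corresponding points determine each other. By Lemma 8.1, we may modify $F_\nu$ away from $S$ so that it is convex and $C^2$ on $\mathbb R^3$.

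Let $E$ consist of $S$ and the images of the points $z_{\mu,j}$, for $\mu\in X$ and $j$ large. Here the image of $z_{\mu,j}$ is computed with any $\nu\ne\mu$, and we assign to it the jet of that $F_\nu$. On $S$ we assign the common jet of all the $F_\nu$.

Any $N+1$ points of $E$ miss one of the $N+2$ sequences, say the one indexed by $\nu$. On these points the jet is that of $F_\nu$. At the isolated points of $E$ the Hessian is positive definite, since $\partial_x^2\Phi_\nu<0<D_w^2\Phi_\nu$ at $z_{\mu,j}$. As any two points of $E$ are interpolated by a convex function, (S0) holds for every pair not contained in $S$.

**There is no convex extension.** Suppose that $F$ is one. Put
$$\Psi(x,w)=K|w|^2+\min_{|y|\le1}\big(F(x,y)-w\cdot y\big).$$
Partial minimization preserves convexity, so $\Psi$ is convex in $x$. On $S$ we have $\nabla_yF=0$ and $D_y^2F>0$. By the Legendre correspondence, $\Psi$ is therefore $C^2$ near $S$. It has the same jets as $\Psi_\nu$ on $S$, and at $z_{\mu,j}$ for $\nu\ne\mu$ and large $j$.

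Define
$$\alpha_j(x)=p_j^{-4}\Psi(x,0,p_j),\qquad\beta_j(x)=p_j^{-2}\partial_q\Psi(x,0,p_j).$$
On $X$ we have $\alpha_j(x)=h(x)+x^2$ and $\beta_j=b^*$. The $\alpha_j$ are convex, so they are uniformly bounded on $[0,N]$. For each fixed $t$, Taylor's theorem in $q$ gives
$$p_j^{-4}\Psi(x,tp_j^2,p_j)=\alpha_j(x)+t\beta_j(x)+t^2h(x)+o(1),$$
uniformly on $[0,N]$. The left side is convex in $x$, and $\Delta_ih=0$. Hence $\Delta_i\alpha_j+t\Delta_i\beta_j\ge-o(1)$.

Using both signs of $t$, we get $\limsup_j|\Delta_i\beta_j|\le C/|t|$ for every $t\ne0$. Thus $\Delta_i\beta_j\to0$ for each $i$, and so $T(\beta_j)\to0$. This contradicts $T(\beta_j)=T(b^*)=1$. ∎
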